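\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Discreteness of Space from GUP with Finite Walls:\\
Which Cavities Confine a Dirac Particle?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das, Vagenas and Ali argued that the Generalized Uncertainty Principle (GUP) allows a Dirac particle to be confined only in boxes and spheres of quantized size. Arguments of this type depend on a choice of boundary conditions and have been contested. We study the same Hamiltonian with a wall of finite mass, so that no boundary condition has to be chosen. Confined states are then bound states in the continuum. For intervals, discs and spheres we derive exact confinement conditions, and prove that each positive energy level survives only on a ladder of diameters with spacing $2\pi a_0\ell_{Pl}$ at leading order. For polygons and polyhedra, including rectangular boxes, we prove that a sub-Planckian wall holds no confined state at any size. Finally, we prove that a smooth convex cavity can confine at arbitrarily small GUP parameter only if it has constant width, and that this width is quantized.
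\end{abstract}

\maketitle

A minimum length is expected in many approaches to quantum gravity, and it is often modelled by a Generalized Uncertainty Principle (GUP). The version proposed by Ali, Das and Vagenas \cite{adv} is
\begin{equation}
[x_i,p_j]=i\Big[\delta_{ij}-a\Big(p\,\delta_{ij}+\frac{p_ip_j}{p}\Big)+a^2\big(p^2\delta_{ij}+3p_ip_j\big)\Big],
\end{equation}
where $\hbar=c=1$ and $a=a_0\ell_{Pl}>0$. It is realized by
\begin{equation}
p_i=p_{0i}\,(1-ap_0+2a^2p_0^2),\qquad p_{0i}=-i\partial_i . \label{mom}
\end{equation}
The term linear in $a$ raises the order of the wave equation and produces a new solution with wavelength of order $a$. From this solution it was inferred in \cite{adv} that the length of a box is quantized. Das, Vagenas and Ali \cite{dva} extended the argument to the Dirac equation with MIT bag boundary conditions. For an interval and a sphere they obtained
\begin{equation}
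\frac{L}{a}=2p\pi-\frac{\pi}{2},\qquad \frac{R}{a}=2p\pi-\frac{\pi}{4},\qquad p\in\mathbb N , \label{old}
\end{equation}
and for rectangular boxes they obtained quantized areas and volumes. Similar conclusions were later reached in weak \cite{deb} and strong \cite{strong} gravitational fields.

There are also objections. Ching and Parwani \cite{cp} regard the new solution as spurious, and point out that the non-relativistic box problem of \cite{adv} is not Hermitian. Louko \cite{louko} studied self-adjoint boundary conditions for that problem, and found that those close to the Dirichlet condition do not quantize the length (see also \cite{bdv}). Thus the answer has so far depended on what is imposed at the wall.

In this Letter we impose nothing at the wall. We keep the Hamiltonian and the mass wall of \cite{dva}, leave the exterior mass $M$ finite, and ask when there is a normalizable stationary state. We show that:
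\begin{enumerate}
\item[(i)] For intervals, discs and spheres, the size is indeed quantized. We find the exact conditions, which correct Eq.~(\ref{old}).
\item[(ii)] A cavity with a straight edge confines nothing when $aM\le 1/5$. In particular, the area and volume rules for rectangular boxes fail in this model.
\item[(iii)] For smooth cavities, confinement at small $a$ forces the normals to be double normals. A convex cavity must have constant width, and this width is quantized.
\end{enumerate}
The mechanism in (i) is the Fabry--P\'erot type of bound state in the continuum, familiar from waveguides and optics \cite{sadreev}. The proof of (ii) borrows from the theory of scattering by corners \cite{bps,eh}, and that of (iii) from work on the Pompeiu problem and on non-scattering waves \cite{by,vx}. Those works treat the Helmholtz equation, and their theorems do not cover the present system. To our knowledge (i)--(iii) are new.

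\section{Dirac Equation with a Finite Wall}

Let $\Omega\subset\mathbb R^d$ be a bounded domain with characteristic function $\chi$. For $d=2,3$ we assume that its exterior is connected. The mass is $m\ge0$ inside and $M>m$ outside \cite{afg}. Put
\begin{equation}
D=-i\vec\alpha\cdot\nabla,\qquad D_M=D+\beta M,\qquad b=M-m ,
\end{equation}
with two-component spinors for $d=1,2$ and four-component spinors for $d=3$. The Hamiltonian of \cite{dva} is
\begin{equation}
H=D_M-aD^2-b\beta\chi . \label{ham}
\end{equation}
It is self-adjoint on the Sobolev space $W^{2,2}(\mathbb R^d)$. By a \emph{confined state} we mean a non-zero eigenfunction of $H$ with $|E|<M$. We make no further expansion of $H$ in $a$. Some statements will require $aM\le1/5$. This includes the regime of \cite{dva}, where the exterior wave number is expanded in $a$ before $M$ is taken large.

Since $D_M^2=D^2+M^2$, we have $H=h(D_M)-b\beta\chi$ with $h(y)=y-a(y^2-M^2)$. As $h(\pm M)=\pm M$, the equation $h(y)=E$ has two real roots,
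\begin{equation}
-M<\lambda<M<\Lambda,\qquad \lambda+\Lambda=\frac1a,\qquad \lambda\Lambda=\frac Ea-M^2 . \label{roots}
\end{equation}
The root $\lambda$ gives the usual evanescent wave in the wall. The root $\Lambda$ gives a wave that propagates through it, so a confined state is embedded in the continuous spectrum.

The equation $H\psi=E\psi$ is equivalent to the first order system
\begin{equation}
(D_M-\lambda)\psi=\phi,\qquad (D_M-\Lambda)\phi=-\frac ba\,\beta\chi\psi . \label{sys}
\end{equation}
Outside $\Omega$, the second equation gives $(\nabla^2+\Lambda^2-M^2)\phi=0$. By Rellich's lemma \cite{rellich}, a square integrable solution of the Helmholtz equation outside a ball vanishes there. Analyticity and connectedness of the exterior then give
\begin{equation}
\phi=0\quad\text{outside }\Omega . \label{noleak}
\end{equation}
For $d=1$ this is immediate on each half-line. The exterior wave was also set to zero in \cite{dva}, because it carries flux. The difference here is that we match the remaining solutions across the wall.

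\section{Dirac Equation in One Dimension}

Let $m<E<M$ and $aM\le1/5$. The equation $y-a(y^2-m^2)=E$ then has real roots $m<\mu<\nu$. Define
\begin{equation}
k=\sqrt{\mu^2-m^2},\qquad q=\sqrt{\nu^2-m^2},\qquad \kappa=\sqrt{M^2-\lambda^2},\qquad \rho=\frac{\kappa}{\lambda+M},
\end{equation}
so that $\mu=E+ak^2$, $\lambda=E-a\kappa^2$ and $\nu=1/a-\mu$. Inside $\Omega$ we have $(D_m-\mu)(D_m-\nu)\psi=0$. Hence $\psi=\psi_\mu+\psi_\nu$ there, with $D_m\psi_y=y\psi_y$.

At the wall, $\psi$ and its first derivatives are continuous. By Eq.~(\ref{noleak}), $D_m\psi=(\lambda-b\beta)\psi$ there. The two parts therefore have the boundary values
\begin{equation}
\psi_\mu=\frac{\nu-\lambda+b\beta}{\nu-\mu}\,\psi,\qquad
\psi_\nu=-\frac{\mu-\lambda+b\beta}{\nu-\mu}\,\psi . \label{match}
\end{equation}
Conversely, suppose that two interior solutions take these values, with $\psi$ a decaying exterior solution of $D_M\psi=\lambda\psi$. Their sum then matches both $\psi$ and $D\psi$ at the wall, and so defines a confined state. Equation (\ref{match}) thus multiplies the ratio of lower to upper components by $\gamma_\nu$ for $\psi_\mu$, and by $\gamma_\mu$ for $\psi_\nu$, where
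\begin{equation}
\gamma_y=\frac{y-\lambda-b}{y-\lambda+b}.
\end{equation}
The denominators are positive, since $\nu>\mu>\lambda$.

Now take $\Omega=(-L/2,L/2)$, $\alpha=\sigma_1$, $\beta=\sigma_3$ and $\psi=(u,iw)^T$. The reflection $\psi(x)\to\beta\psi(-x)$ commutes with $H$. The solutions of $D_m\psi=\mu\psi$ with definite parity are
\begin{equation}
u=\cos(kx-\epsilon),\qquad w=\frac{k}{\mu+m}\sin(kx-\epsilon),\qquad \epsilon=0,\ \frac\pi2 ,
\end{equation}
and similarly for $\nu$. For $x>L/2$ we have $w/u=\rho$. The exterior solution cannot be zero, since Eq.~(\ref{match}) would then make $\psi$ vanish everywhere. Hence \emph{a confined state with $m<E<M$ exists if and only if, for one of the two parities,}
\begin{eqnarray}
\frac{k}{\mu+m}\tan\Big(\frac{kL}{2}-\epsilon\Big)&=&\gamma_\nu\,\rho , \label{c1}\\
\frac{q}{\nu+m}\tan\Big(\frac{qL}{2}-\epsilon\Big)&=&\gamma_\mu\,\rho . \label{c2}
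\end{eqnarray}
The first equation fixes the energy, and the second then restricts $L$.

To solve them for small $a$, note that $\mu$, $\lambda$, $a\nu$, $aq$, $\gamma_\mu$ and $\gamma_\nu$ are analytic at $a=0$, with
\begin{equation}
\gamma_\nu=1+{\cal O}(a),\qquad \gamma_\mu=-1+{\cal O}(a),\qquad q=\frac1a-E+{\cal O}(a).
\end{equation}
At $a=0$, Eq.~(\ref{c1}) is the level equation of the ordinary Dirac well. Its roots are simple, because $k$ and $k/(E+m)$ increase with $E$ while $\rho$ decreases.

Let $E_0(L)\in(m,M)$ be one of these levels, with $L$ in a compact interval. We say that the level \emph{survives} if there is a confined state of the same symmetry with energy in a fixed small neighbourhood of $E_0(L)$. By the implicit function theorem, Eq.~(\ref{c1}) has exactly one root $E=E_0(L)+{\cal O}(a)$ in this neighbourhood, and $dE/dL$ is bounded. With this root inserted, Eq.~(\ref{c2}) reads
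\begin{equation}
\Phi(L)\equiv\frac{qL}{2}-\epsilon-\arctan\frac{\gamma_\mu\rho\,(\nu+m)}{q}\in\pi\mathbb Z .
\end{equation}
Here $\Phi'=1/(2a)+{\cal O}(1)$, so $\Phi$ is increasing and meets each multiple of $\pi$ in its range once. Also $2\arctan\rho=\arccos(E_0/M)+{\cal O}(a)$. We conclude that \emph{for small $a$ the level survives exactly at a sequence of lengths $L_p$, with $L_{p+1}-L_p=2\pi a\,[1+{\cal O}(a)]$ and}
\begin{equation}
\frac{L_p}{a_0\ell_{Pl}}=2p\pi+2\epsilon+E_0L_p-\arccos\frac{E_0}{M}+{\cal O}(a). \label{quant1}
\end{equation}

For $M\gg E_0$ the last term tends to the $-\pi/2$ of Eq.~(\ref{old}). The term $E_0L_p$ appears because the new wave number is $1/a-E$ rather than $1/a$. The spacing of the ladder is universal, but its offset depends on the level.

\section{Dirac Equation in Two and Three Dimensions}

For a rectangular box, Ref.~\cite{dva} treats opposite faces pair by pair. We now examine the edges, and find that they prevent confinement. As in \cite{eh}, the obstruction comes from the singular expansion of the solution. The right angle is the delicate case, because there the first two conditions that we meet are satisfied.

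Suppose that near some boundary point $\Omega$ is the wedge $0<\theta<\Theta$, where $0<\Theta<2\pi$ and $\Theta\ne\pi$. Here $(r,\theta)$ are polar coordinates in the $(x_1,x_2)$ plane. For $d=3$ the coordinate $t=x_3$ runs along the edge, and for $d=2$ all references to $t$ are to be dropped. Write
\begin{equation}
D_M=D_\perp+T,\qquad T=-i\alpha_3\partial_t+\beta M,\qquad \Gamma=\alpha_1\alpha_2,\qquad \zeta=x_1+\Gamma x_2 .
\end{equation}
The matrix $\Gamma$ squares to $-1$, commutes with $\beta$ and $\alpha_3$, and anticommutes with $\alpha_1$ and $\alpha_2$. With $\Gamma$ as the imaginary unit,
\begin{equation}
D_\perp=-2i\alpha_1\partial_{\bar\zeta}=-i\alpha_1e^{\Gamma\theta}\Big(\partial_r+\frac{\Gamma}{r}\partial_\theta\Big) \label{CR}
\end{equation}
is a Cauchy--Riemann operator.

\emph{Expansion at the edge.} Let $\psi$ be a confined state and put $U=(\psi,\phi)$. Equation (\ref{sys}) has the form $D_\perp U={\cal L}U$, where ${\cal L}$ contains only $\partial_t$, constant matrices and $\chi(\theta)$. Interior elliptic estimates for $H$, applied also to difference quotients in $t$, put every $\partial_t^l\psi$ locally in $W^{2,p}$ for all finite $p$. So $U$ and its $t$-derivatives are H\"older continuous with exponent $1/2$. We claim that for every $N$
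\begin{equation}
U=\sum_{n=0}^NU_n+{\cal O}(r^{N+1/2}),\qquad U_n=r^n\sum_lU_{nl}(\theta,t)(\log r)^l,\qquad D_\perp U_{n+1}={\cal L}U_n . \label{exp}
\end{equation}
The sums over $l$ are finite, and the estimate also holds for all $t$-derivatives. The coefficients are smooth in $t$, and continuous and piecewise smooth in $\theta$.

For $N=0$ take $U_0=U|_{r=0}$. Suppose the claim holds for $N$. By Eq.~(\ref{CR}), the equation $D_\perp V={\cal L}U_N$ reduces to first order periodic equations in $\theta$. It has a solution $V$ of degree $N+1$ of the stated form, with at most one more power of $\log r$ than the source. The remainder ${\cal R}=U-\sum_{n\le N} U_n-V$ obeys $\partial_{\bar\zeta}{\cal R}={\cal O}(r^{N+1/2})$. We invert $\partial_{\bar\zeta}$ on a small disc with the kernel
\begin{equation}
\frac{1}{\pi}\,\frac{(\zeta/\zeta')^{N+2}}{\zeta-\zeta'} .
\end{equation}
Since $\int|\zeta'|^{-3/2}|\zeta-\zeta'|^{-1}d^2\zeta'={\cal O}(r^{-1/2})$, this shows that ${\cal R}$ is holomorphic up to ${\cal O}(r^{N+3/2})$. The holomorphic part is ${\cal O}(r^{N+1/2})$, so it starts with a term $\zeta^{N+1}c(t)$, which we add to $V$. Every step commutes with $\partial_t$, and the claim follows.

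The $U_n$ cannot all vanish. Indeed $|\nabla^2\psi|\le C(|\psi|+|\nabla\psi|)$, and a solution of this inequality that vanishes to infinite order at a point is zero \cite{aron}. Let $j-1$ be the lowest degree that occurs. Then $D_\perp U_{j-1}=0$.

By Eq.~(\ref{noleak}), every $\phi_n$ vanishes outside the wedge. A holomorphic function with this property is zero, and therefore
\begin{equation}
\psi_{j-1}=\zeta^{j-1}c(t),\quad c\not\equiv0,\qquad \phi_{j-1}=0 .
\end{equation}
For the same reason, $\phi_{n+1}$ cannot contain a higher power of $\log r$ than its source. The recursion in Eq.~(\ref{exp}) is
\begin{equation}
D_\perp\psi_{n+1}=\phi_n-(T-\lambda)\psi_n,\qquad
D_\perp\phi_{n+1}=-\frac ba\beta\chi\psi_n-(T-\Lambda)\phi_n . \label{rec}
\end{equation}

\emph{Conditions on the angle.} Suppose $g$ is continuous, homogeneous of degree $n\ge1$ and zero outside the wedge, and that $D_\perp g=-(b/a)\beta\chi\zeta^{n-1}v$ with $v\ne0$. We have the identity $D_\perp(r^n\sin n\theta\;e)=-in\zeta^{n-1}\alpha_2e$ for a constant spinor $e$. Homogeneous solutions are fixed by their values on $\theta=0$, and $g$ vanishes on both faces. Hence
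\begin{equation}
g=-\frac{ib}{na}\,\chi\,r^n\sin n\theta\;\alpha_2\beta v,\qquad \sin n\Theta=0 . \label{step}
\end{equation}
Applied to $\phi_j$, this gives
\begin{equation}
\phi_j=\chi\,r^j\sin j\theta\;e(t),\quad e\not\equiv0,\qquad \sin j\Theta=0 .
\end{equation}

By Eq.~(\ref{rec}), $\psi_j$ is a polynomial in $x_1,x_2$, and $\phi_{j+1}$ has no logarithm. The next term is $\psi_{j+1}=\zeta^{j+1}\log r\;c'(t)+r^{j+1}Y(\theta,t)$. To find $c'$, insert this in Eq.~(\ref{rec}), multiply by $ie^{-\Gamma(j+2)\theta}\alpha_1$ and integrate over $0\le\theta\le2\pi$. The term in $Y$ is a total derivative, and the polynomial $\psi_j$ has no Fourier mode of order $j+2$. We are left with
\begin{equation}
c'=\frac{i}{2\pi}\int_0^\Theta e^{-\Gamma(j+2)\theta}\sin j\theta\,d\theta\;\alpha_1e
=-\frac{ij\,(1-e^{-2\Gamma\Theta})}{8\pi(j+1)}\,\alpha_1e . \label{cprime}
\end{equation}
This is non-zero because $\Theta\ne\pi$.

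The coefficient of $\log r$ in $\phi_{j+2}$ now satisfies the hypotheses of Eq.~(\ref{step}), with $n=j+2$ and $v=c'$. So $\sin(j+2)\Theta=0$, and therefore $\sin2\Theta=0$. This rules out every angle except $\pi/2$ and $3\pi/2$.

\emph{Right angles.} In the two remaining cases $j\ge2$ is even and $e^{-2\Gamma\Theta}=-1$. Equations (\ref{step}) and (\ref{cprime}) give, inside the wedge,
\begin{equation}
\phi_{j+2}=r^{j+2}\big[\log r\,\sin(j+2)\theta\;e'+Z(\theta,t)\big],\qquad
e'=-\frac{b\,j}{4\pi a(j+1)(j+2)}\,\Gamma\beta e , \label{e1}
\end{equation}
with $Z=0$ at $\theta=0$ and $\theta=\Theta$.

We now compute $e'$ in a second way. Eliminating $\psi$ from Eq.~(\ref{sys}) and using Eq.~(\ref{roots}), we find inside $\Omega$
\begin{equation}
\nabla^2\phi+BD\phi+\frac{E-\beta m}{a}\,\phi=0,\qquad B=\Lambda-\lambda+2M\beta . \label{second}
\end{equation}
The same elimination in Eq.~(\ref{rec}) shows that this holds degree by degree. Note that
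\begin{equation}
B\alpha_iB=S\alpha_i,\qquad S=(\Lambda-\lambda)^2-4M^2=\frac{1-4aE}{a^2}.
\end{equation}
The first correction obeys $\nabla_\perp^2\phi_{j+1}=-BD_\perp\phi_j$ and vanishes on both faces. Since $j+1$ is odd, the solution is unique:
\begin{equation}
\phi_{j+1}=\frac i2\,B\,(\alpha_1x_1+\alpha_2x_2)\,\phi_j .
\end{equation}
It follows that $-BD_\perp\phi_{j+1}=-\frac S2\,(j+2-\Gamma\partial_\theta)\phi_j$. At the next degree, Eq.~(\ref{second}) therefore becomes
\begin{equation}
2(j+2)\sin(j+2)\theta\;e'+\partial_\theta^2Z+(j+2)^2Z=\frac{Sj}{2}\cos j\theta\;\Gamma e+\sin j\theta\;X(t),
\end{equation}
where $X$ collects all other terms, including those with $t$-derivatives.

Multiply by $\sin(j+2)\theta$ and integrate from $0$ to $\Theta$. Both $Z$ and $X$ drop out, while
\begin{equation}
\int_0^\Theta\cos j\theta\,\sin(j+2)\theta\,d\theta=\frac{j+2}{2(j+1)} .
\end{equation}
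Thus
\begin{equation}
e'=\frac{S\,j}{4\Theta(j+1)}\,\Gamma e . \label{e2}
\end{equation}
Since $e\not\equiv0$ and $\beta$ has eigenvalues $\pm1$, Eqs.~(\ref{e1}) and (\ref{e2}) are compatible only if
\begin{equation}
E=\frac{1}{4a}\pm\frac{\Theta\,(M-m)}{4\pi(j+2)},\qquad j=2,4,\dots \label{except}
\end{equation}
For $aM\le1/5$ these values are at least $5M/4-3M/32$, which exceeds $M$. We have proved the following.

\emph{A cavity with a straight edge (a corner, for $d=2$) of angle other than $\pi/2$ or $3\pi/2$ has no confined state for any $a>0$. With a right-angled edge, a confined state can occur only at the energies (\ref{except}), and there is none if $aM\le1/5$. In particular, for $aM\le1/5$ no rectangular box in two or three dimensions confines the particle, whatever its side lengths.}

\section{Spherical Cavity}

Let $\Omega$ be a disc or ball of radius $R$, and again let $m<E<M$ and $aM\le1/5$. For $d=3$ a partial wave has the form
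\begin{equation}
\psi=r^{-1/2}\big(u\,{\cal Y},\; iw\,\vec\sigma\cdot\hat r\,{\cal Y}\big)^T ,
\end{equation}
where ${\cal Y}$ is a spinor harmonic with orbital momentum $l$ and total momentum $l+\tau/2$, $\tau=\pm1$. We put $\ell=l+1/2$. For $d=2$ we take $\psi=(u\,e^{i\tau\ell\theta},\,iw\,e^{i(\tau\ell+1)\theta})^T$ with an integer $\ell\ge0$. In both cases $D_m\psi=y\psi$ becomes
\begin{equation}
u'-\frac{\tau\ell}{r}\,u=-(y+m)\,w,\qquad w'+\frac{\tau\ell+1}{r}\,w=(y-m)\,u . \label{radial}
\end{equation}
The regular solution for $y=\mu$ is $u=J_\ell(kr)$, $w=\tau kJ_{\ell+\tau}(kr)/(\mu+m)$, and similarly for $\nu$. The decaying exterior solution has, at $r=R$,
\begin{equation}
\frac wu=\rho_\ell\equiv\rho\,\frac{K_{\ell+\tau}(\kappa R)}{K_\ell(\kappa R)} .
\end{equation}
Equation (\ref{match}) applies unchanged. So \emph{a confined state with $m<E<M$ exists in this partial wave if and only if}
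\begin{equation}
\frac{\tau k}{\mu+m}\,\frac{J_{\ell+\tau}(kR)}{J_\ell(kR)}=\gamma_\nu\,\rho_\ell
\qquad\text{\emph{and}}\qquad
\frac{\tau q}{\nu+m}\,\frac{J_{\ell+\tau}(qR)}{J_\ell(qR)}=\gamma_\mu\,\rho_\ell . \label{ball}
\end{equation}

At $a=0$ the first equation has simple roots. Indeed, Eq.~(\ref{radial}) implies
\begin{equation}
\big[r\,(u\,\partial_yw-w\,\partial_yu)\big]'=r\,(u^2+w^2),
\end{equation}
so $w/u$ increases with the energy for the interior solution and decreases for the exterior one. Each level $E_0(R)\in(m,M)$, with $R$ in a compact interval, therefore continues to a unique root $E_0(R)+{\cal O}(a)$.

In the second equation write $\tau J_{\ell+\tau}(x)/J_\ell(x)=\tan\vartheta(x)$. For both signs of $\tau$, the Bessel asymptotics give
\begin{equation}
\vartheta(x)=x-\frac{(2\ell+1)\pi}{4}+{\cal O}(1/x),\qquad \vartheta'(x)=1+{\cal O}(1/x).
\end{equation}
The condition is that $\vartheta(qR)-\arctan[\gamma_\mu\rho_\ell(\nu+m)/q]$ be a multiple of $\pi$. This function of $R$ has derivative $1/a+{\cal O}(1)$. Hence \emph{for small $a$ the level survives exactly at a sequence of radii $R_p$, with $R_{p+1}-R_p=\pi a\,[1+{\cal O}(a)]$ and}
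\begin{equation}
\frac{R_p}{a_0\ell_{Pl}}=p\pi+\frac{(2\ell+1)\pi}{4}+E_0R_p-\arctan\rho_\ell+{\cal O}(a). \label{quant3}
\end{equation}

For a high wall $\rho_\ell\to1$, and the last term gives the $-\pi/4$ of Eq.~(\ref{old}). However, it is the diameter, not the radius, that advances in steps of $2\pi a_0\ell_{Pl}$.

\section{Cavities of Arbitrary Shape}

Now let $\partial\Omega$ be any smooth boundary in $d=2$ or $3$. Denote its outward normal by $\hat n$ and its Gauss curvature by ${\cal K}$ (the curvature, for $d=2$). Fix $\Omega$, $m$, $M$ and $E_*<M$. Suppose that normalized confined states with $|E|\le E_*$ exist along a sequence $a\to0$. We shall pass to subsequences without comment.

\emph{The short wave is small.} Split the state as $\psi=s+f$, with $f=\phi/(\Lambda-\lambda)$. Put $b'=b/[a(\Lambda-\lambda)]=b+{\cal O}(a)$ and $M'=M+b'$. Since $f$ vanishes outside $\Omega$, Eq.~(\ref{sys}) becomes
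\begin{equation}
(D_M-\lambda)s=b'\beta\chi\psi,\qquad (D_{M'}-\Lambda)f=-b'\beta\chi s . \label{sf}
\end{equation}
As $\lambda=E+{\cal O}(a)$ stays away from $\pm M$, the first equation bounds $s$ in $W^{1,2}(\mathbb R^d)$.

Let $G=\vec x\cdot\nabla+d/2$. It is anti-Hermitian and satisfies $[D,G]=D$. For $f\in W^{1,2}_0(\Omega)$, approximation by test functions therefore gives
\begin{equation}
\langle f,Df\rangle=2\,{\rm Re}\,\langle Gf,(D_{M'}-\Lambda)f\rangle
=2b'\,{\rm Re}\int_\Omega f^\dagger\beta\,Gs\;\le\;C\|f\| .
\end{equation}
There is no boundary term in the integration by parts, because $f=0$ on $\partial\Omega$. On the other hand, Eq.~(\ref{sf}) gives $\langle f,Df\rangle\ge(\Lambda-M')\|f\|^2-C\|f\|$. Since $\Lambda\sim1/a$, we obtain $\|f\|={\cal O}(a)$.

Let $H_0=D_M-b\beta\chi$ be the ordinary Dirac Hamiltonian, whose spectrum in $(-M,M)$ is discrete. We now have
\begin{equation}
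(H_0-\lambda)s=(b'-b)\beta\chi s+b'\beta f={\cal O}(a)\quad\text{in }L^2,\qquad \|s\|\to1 .
\end{equation}
So $\lambda$ tends to an eigenvalue $E_0$ of $H_0$. If $\Pi$ projects on its eigenspace ${\cal V}$, then
\begin{equation}
\|s-\Pi s\|_{W^{1,2}}={\cal O}(a),\qquad \Pi s\to\psi_0\in{\cal V},\qquad \|\psi_0\|=1 . \label{close}
\end{equation}

We need two properties of ${\cal V}$. First, its elements are smooth on $\overline\Omega$. This follows by differentiating along vector fields tangent to $\partial\Omega$, which commute with $\chi$, and recovering normal derivatives from the equation. Second, $\psi_0$ cannot vanish on an open piece of $\partial\Omega$. If it did, extending $\chi\psi_0$ across that piece would give an analytic solution of $D_m\psi=E_0\psi$ that vanishes on an open set. Then $\chi\psi_0=0$, and $\psi_0$ would be an eigenfunction of the free operator $D_M$, which has none.

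\emph{The condition for no radiation.} Take the Fourier transform of the second equation in (\ref{sf}) and multiply by $\vec\alpha\cdot\xi+\beta M'+\Lambda$. As $f$ has compact support, $\hat f$ is continuous, and so
\begin{equation}
(\vec\alpha\cdot\xi+\beta M'+\Lambda)\,\beta\,\widehat{\chi s}(\xi)=0
\qquad\text{for }|\xi|=Q\equiv\sqrt{\Lambda^2-M'^2}=\frac1a-E_0+o(1). \label{sphere}
\end{equation}
For $F\in L^2(\Omega)$, extended by zero, the trace inequality in the radial variable gives
\begin{equation}
\int_{|\xi|=Q}|\hat F|^2\,dS\le C\int_{Q<|\xi|<Q+1}\big(|\hat F|^2+|\nabla\hat F|^2\big)\,d\xi .
\end{equation}
The right side is at most $C\|F\|^2$ and tends to zero for each $F$. It therefore tends to zero uniformly on compact subsets of $L^2(\Omega)$. By Eq.~(\ref{close}), the functions $\chi(s-\Pi s)/a$ lie in such a subset. Writing $\xi=Q\omega$, we conclude that
\begin{equation}
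Q^{(d+1)/2}\,\widehat{\chi(s-\Pi s)}(Q\omega)\to0\quad\text{in }L^2(d\omega). \label{err}
\end{equation}

Let ${\cal U}$ be the set of directions $\omega$ for which both $\pm\omega$ are regular values of the Gauss map $\hat n$. It is open, and has full measure by Sard's theorem. Locally in ${\cal U}$, the boundary points with $\hat n=\pm\omega$ form finitely many smooth branches $x_i(\omega)$.

We evaluate $\widehat{\chi\Pi s}$ by the divergence theorem and stationary phase. The matrix in Eq.~(\ref{sphere}), divided by $2\Lambda$, tends to $\beta P(\omega)$, where $P(\omega)=(1-\vec\alpha\cdot\omega)/2$. Equations (\ref{sphere}) and (\ref{err}) then give
\begin{equation}
\sum_ic_i\,|{\cal K}(x_i)|^{-1/2}\,P(\omega)\,\psi_0(x_i)\,e^{-iQ\,\omega\cdot x_i}\to0\quad\text{in }L^2_{\rm loc}({\cal U}), \label{phase}
\end{equation}
with non-zero constants $c_i$.

The gradient of $\omega\cdot x_i(\omega)$ on the sphere is the part of $x_i$ orthogonal to $\omega$. Suppose that for some $\omega_0\in{\cal U}$ no other $x_i$ lies on the normal line through $x_1$. Then the phases $\omega\cdot(x_i-x_1)$, $i\ne1$, have no critical point near $\omega_0$. Multiplying Eq.~(\ref{phase}) by $e^{iQ\omega\cdot x_1}$ and taking the weak limit, we find $P(\omega)\psi_0(x_1)=0$ near $\omega_0$. The same argument at $-\omega_0$ gives $P(-\omega)\psi_0(x_1)=0$. Since $P(\omega)+P(-\omega)=1$, the function $\psi_0$ vanishes on an open piece of $\partial\Omega$, which is impossible.

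Every point with ${\cal K}\neq0$ is a limit of points with $\hat n\in{\cal U}$. Also, two distinct boundary points on a common normal cannot be arbitrarily close. Hence \emph{confinement along a sequence $a\to0$ requires the normal line at every point with ${\cal K}\ne0$ to meet $\partial\Omega$ perpendicularly a second time.}

\emph{Convex cavities.} If $\Omega$ is convex, there are just two branches $x(\pm\omega)$, with $\hat n(x(\omega))=\omega$. We have shown that the width $\omega\cdot[x(\omega)-x(-\omega)]$ has zero gradient on ${\cal U}$. Being Lipschitz, it is a constant $W$. Then $\Omega$ has diameter $W$ and lies in the ball of radius $W$ centred at $x(-\omega)$. So all principal curvatures are at least $1/W$, and ${\cal U}$ is the whole sphere.

The constants in Eq.~(\ref{phase}) are now $c_\pm=\pm i(2\pi)^{(d-1)/2}e^{\pm i\pi(d-1)/4}$. Put $\Psi(\omega)=({\cal K}^{-1/2}\psi_0)(x(\omega))$, and let $\eta$ be the limit of $e^{i[QW-\pi(d-1)/2]}$. Then
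\begin{equation}
P(\omega)\Psi(\omega)=\eta\,P(\omega)\Psi(-\omega). \label{eta}
\end{equation}
The right side is not identically zero, since otherwise $\Psi=0$.

Only finitely many $\eta$ can occur. Let $\psi_0,\psi_0'\in{\cal V}$ satisfy Eq.~(\ref{eta}) with $\eta$ and $\eta'$. The current $\psi_0^\dagger\vec\alpha\psi_0'$ is conserved. Using $dS=d\omega/{\cal K}$ and $\vec\alpha\cdot\omega=P(-\omega)-P(\omega)$, we get
\begin{equation}
0=\int_{\partial\Omega}\psi_0^\dagger\,\vec\alpha\cdot\hat n\,\psi_0'\,dS
=(1-\bar\eta\eta')\int\Psi(-\omega)^\dagger P(\omega)\Psi'(-\omega)\,d\omega .
\end{equation}
Different values of $\eta$ thus give orthogonal non-zero functions $P(\omega)\Psi(-\omega)$. These lie in a linear image of ${\cal V}$, so there are at most $\dim{\cal V}$ values. Recalling that $Q=1/a-E_0+o(1)$, we arrive at our last result.

\emph{Let $\Omega$ be smooth and convex, and let $N_*$ be the number of eigenvalues of $H_0$ in $[-E_*,E_*]$, counted with multiplicity. If $\Omega$ does not have constant width, it has no confined state with $|E|\le E_*$ for all sufficiently small $a$. If it has constant width $W$, there are at most $N_*$ phases $\theta_i$, independent of $a$, such that a confined state with $|E|\le E_*$ requires}
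\begin{equation}
\frac{W}{a_0\ell_{Pl}}=2p\pi+\theta_i+o(1),\qquad a\to0, \label{quantW}
\end{equation}
\emph{for some $i$ and some integer $p$.}

A centrally symmetric body of constant width is a ball. So the ball is the only smooth, centrally symmetric, convex cavity that can confine at arbitrarily small $a$, and every other ellipsoid fails. As a check, a partial wave in a ball has $\eta=(1-i\rho_\ell)/(1+i\rho_\ell)$ for $l=0$, $d=3$. Equation (\ref{quantW}) then reproduces Eq.~(\ref{quant3}).

\section{Conclusions}

We have examined the discreteness of space proposed in \cite{dva} with a self-adjoint Hamiltonian on all of space. The new short wave passes through the wall, and a state is confined only when its emission from different parts of the wall cancels. For intervals, discs and spheres this happens on the ladders (\ref{quant1}) and (\ref{quant3}). So length quantization is not merely a product of the boundary conditions used in \cite{dva}. This does not conflict with \cite{louko}, where the boundary conditions reflect the short wave by construction.

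The quantization does not extend to rectangular boxes, because the emission from an edge cannot cancel. Among smooth convex cavities it singles out those of constant width. The quantized quantity is the width, and the area and volume of a sphere are quantized through its diameter.

Three limitations should be stated. First, the results concern the first order Hamiltonian (\ref{ham}) with a sharp wall. The short wave has $ap_0\approx1$, and the full factor $1-ap_0+2a^2p_0^2$ in Eq.~(\ref{mom}) has no real zero. The objection of \cite{cp} to this truncation therefore remains, and our results do not show that physical space is discrete. Second, we have considered exactly stationary states, and have not estimated the lifetimes of states in cavities that fail to confine. Third, constant width is a necessary condition only. We do not know whether a non-spherical body of constant width can satisfy Eq.~(\ref{eta}).

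\begin{thebibliography}{99}
\bibitem{adv} A. F. Ali, S. Das and E. C. Vagenas, Phys. Lett. B {\bf 678}, 497 (2009), arXiv:0906.5396.
\bibitem{dva} S. Das, E. C. Vagenas and A. F. Ali, Phys. Lett. B {\bf 690}, 407 (2010), arXiv:1005.3368.
\bibitem{deb} S. Deb, S. Das and E. C. Vagenas, \emph{Discreteness of space from GUP in a weak gravitational field}, arXiv:1601.07893.
\bibitem{strong} A. Das, S. Das and E. C. Vagenas, \emph{Discreteness of space from GUP in strong gravitational fields}, arXiv:2006.05781.
\bibitem{cp} C.-L. Ching and R. Parwani, \emph{Scattering and bound states of a deformed quantum mechanics}, arXiv:1207.1519.
\bibitem{louko} J. Louko, \emph{Near-Dirichlet quantum dynamics for a $p^3$-corrected particle on an interval}, arXiv:1404.5256.
\bibitem{bdv} V. Balasubramanian, S. Das and E. C. Vagenas, \emph{Generalized uncertainty principle and self-adjoint operators}, arXiv:1404.3962.
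\bibitem{sadreev} A. F. Sadreev, \emph{Interference traps waves in open system: Bound states in the continuum}, arXiv:2011.01221.
\bibitem{bps} E. Bl{\aa}sten, L. P\"aiv\"arinta and J. Sylvester, Commun. Math. Phys. {\bf 331}, 725 (2014), arXiv:1211.1848.
\bibitem{eh} J. Elschner and G. Hu, \emph{Acoustic scattering from corners, edges and circular cones}, arXiv:1603.05186.
\bibitem{by} C. A. Berenstein, J. Analyse Math. {\bf 37}, 128 (1980); C. A. Berenstein and P. C. Yang, J. Reine Angew. Math. {\bf 382}, 1 (1987).
\bibitem{vx} M. S. Vogelius and J. Xiao, \emph{Finiteness results for non-scattering Herglotz waves}, arXiv:2411.07743.
\bibitem{afg} P. Alberto, C. Fiolhais and V. M. S. Gil, Eur. J. Phys. {\bf 17}, 19 (1996).
\bibitem{rellich} F. Rellich, Jahresber. Deutsch. Math.-Verein. {\bf 53}, 57 (1943).
\bibitem{aron} N. Aronszajn, J. Math. Pures Appl. {\bf 36}, 235 (1957); L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III} (Springer, 1985), Sec. 17.2.
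\end{thebibliography}

\end{document}
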